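\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Lio}{\mathscr L}
\newcommand{\Lfield}{\mathbb L}
\newcommand{\D}{\mathcal D}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Analytic Functions at Random Liouville Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Mahler, Marques proved that a nonrational
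analytic function takes a non-Liouville value at some Liouville number.
We prove an optimal metric theorem of this kind for the two classical
families of Liouville numbers. If the $j$th digit $1$ of Liouville's
constant is moved at random by at most $j^5$ places, then the resulting
number $\xi$ almost surely satisfies $w_n(e^\xi)=n$ for every $n$. The
same holds for every transcendental holonomic function with algebraic
Taylor coefficients. For suitable random lacunary series and random strong
Liouville numbers, it holds for any given transcendental analytic function.
More generally, we prove analogues of the Kleinbock--Margulis extremality
theorem for measures carried by the Liouville numbers. As a consequence,
we classify the analytic functions that send every strong Liouville number,
or every Liouville series, to a rational or Liouville number.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
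\tableofcontents

\section{Introduction}

Let $\Lio$ be the set of Liouville numbers, that is, of irrational real
numbers with infinite irrationality exponent. Maillet \cite{Maillet}
showed that $\Lio$ is stable under nonconstant elements of $\Q(x)$,
and Mahler \cite{Mahler} asked for all analytic functions with this
property, now called \emph{Maillet's property}. Marques \cite{MI}
recently proved that they are rational: for each nonrational analytic
$f$ he constructs Liouville numbers $\xi$ such that the irrationality
exponent of $f(\xi)$ is bounded by an absolute constant. In \cite{MII}
he describes the rational solutions by means of a field
$\Lfield\subseteq\Q\cup\Lio$.

The numbers in \cite{MI} are built for the function at hand, with all
fractions of a given height in an interval available at each step. The
familiar Liouville numbers allow far less freedom. They are the
\emph{Liouville series} in an integer base $b\geq2$,
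\[
 \theta+\sum_{j\geq1}b^{-e_j},
 \qquad \theta\in\Q,\quad e_j\in\Z_{>0},\quad e_{j+1}/e_j\to\infty,
\]
and the \emph{strong Liouville numbers}, whose convergent denominators
satisfy $\log q_{j+1}/\log q_j\to\infty$. For these families the known
results point toward flexibility. Marques and Schleischitz \cite{MS}
showed that, once any rate of divergence of these ratios is prescribed,
some transcendental entire function maps all strong Liouville numbers
attaining that rate into $\Lio$.

We show that rigidity nevertheless holds on both families. Moreover, the
values of a transcendental function at suitably random members of either
family have, in every degree, the Mahler exponents of a
Lebesgue-generic real number.

\subsection{Random Liouville numbers}

\begin{definition}\label{def:random}
A \emph{scale sequence} is an increasing sequence $(E_j)_{j\geq1}$ of
positive integers whose ratios $\nu_j:=E_{j+1}/E_j$ satisfy
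$\nu_j\to\infty$ and $\nu_j\leq j+1$. It defines two kinds of random numbers.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.7em]
\item For fixed $b\geq2$ and $\theta\in\Q$, the \emph{random series} is
$\xi=\theta+\sum_{j\geq1}b^{-E_j-k_j}$, where the $k_j$ are independent
and uniform in $\{1,\dots,j^5\}$.
\item For fixed initial partial quotients $c_0,\dots,c_s$, the
\emph{random continued fraction} is $\xi=[c_0;c_1,\dots,c_s,a_1,a_2,\dots]$,
where the $a_j$ are independent and uniform in
$\Z\cap[2^{E_j},2^{E_j+1})$.
\end{enumerate}
\end{definition}

Every outcome in (i) is a Liouville series, and every outcome in (ii) is
a strong Liouville number. For $E_j=j!$, $b=10$ and $\theta=0$, the random
series is Liouville's constant with its nonzero digits slightly displaced.

\subsection{Optimal exponents}

For $\mathbf y\in\R^n$, let $\omega(\mathbf y)$ be the supremum of the
numbers $w$ for which
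\[
 |v_0+v_1y_1+\dots+v_ny_n|\leq\bigl(\max_i|v_i|\bigr)^{-w}
\]
has infinitely many solutions $\mathbf v\in\Z^{n+1}$. Dirichlet's theorem
gives $\omega(\mathbf y)\geq n$. When $\omega(y,\dots,y^n)$ is finite, it
equals Mahler's exponent $w_n(y)$, and the irrationality exponent of $y$
is $w_1(y)+1$; see \cite{Bugeaud}.

We call a tuple of real-analytic functions on an open interval $I$
\emph{arithmetic holonomic} if each of them satisfies a nonzero linear
differential equation over $\overline\Q(x)$, and all their Taylor
coefficients at some algebraic point of $I$ are algebraic. Examples are
the exponential, the logarithm, and the real $E$- and $G$-functions.

\begin{theorem}[Factorial scales]\label{thm:factorial}
Let $\xi$ be a random series with $E_j=j!$. Almost surely,
\begin{equation}\label{eq:main}
 \omega\bigl(f_1(\xi),\dots,f_n(\xi)\bigr)=n
\end{equation}
for every $n\geq1$ and every arithmetic holonomic tuple $(f_1,\dots,f_n)$
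on an interval containing $\xi$ such that $1,f_1,\dots,f_n$ are linearly
independent over $\R(x)$.
\end{theorem}

For arbitrary analytic functions, the ratios $\nu_j$ must grow slowly.

\begin{theorem}[Arbitrary analytic functions]\label{thm:general}
Let $f_1,\dots,f_n$ be real-analytic on an open interval $I$, with
$1,f_1,\dots,f_n$ linearly independent over $\R(x)$. There is a sequence
$\rho_j\to\infty$ with the following property. Let $\xi$ be a random
series or a random continued fraction whose scale sequence satisfies
$\nu_j\leq\rho_j$ for all large $j$. Then \eqref{eq:main} holds almost
surely on the event $\xi\in I$.
\end{theorem}

By a diagonal argument, one sequence $(\rho_j)$ serves countably many
tuples. Taking the tuples $(f,\dots,f^n)$ gives the following statement.

\begin{corollary}\label{cor:S}
Let $f$ be real-analytic on $I$. Let $\xi$ be either kind of random number,
with $\nu_j\to\infty$ sufficiently slowly. If $f$ is arithmetic holonomic,
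$\xi$ may also be a random series with $E_j=j!$. Then, almost surely on
the event $\xi\in I$,
\[
 w_n(f(\xi))=n\qquad\bigl(1\leq n<[\R(x,f):\R(x)]\bigr).
\]
Thus $f(\xi)$ has irrationality exponent $2$ if $f$ is nonrational, and
it is an $S$-number of type $1$ if $f$ is transcendental.
\end{corollary}

For Lebesgue measure, \eqref{eq:main} is due to Sprind\v zuk
\cite{Sprindzuk} when $f_i=x^i$ and to Kleinbock and Margulis \cite{KM}
in general. It was extended to friendly and quasi-decaying measures in
\cite{KLW,DFSU}. Those results rest on decay conditions that force a
measure on the line to vanish on $\Lio$, so they do not apply here.
They need only linear independence over $\R$. The example $f_1=x$ shows
that this hypothesis does not suffice for our measures.

For individual lacunary series, Li and Hong \cite{LH} obtain exact
exponents for the values of rational functions with algebraic coefficients,
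by means of the Subspace Theorem.

\subsection{Rigidity on the coefficient field}

The field $\Lfield$ of \cite{MII} consists of the real $\xi$ such that,
for each $N$, there is a $D$ for which the system
\begin{equation}\label{eq:L}
 1\leq s\leq H^D,\qquad |\xi-a/s|\leq(Hs)^{-N}
\end{equation}
is solvable in integers for all large $H$. It contains the strong Liouville
numbers and the Liouville series \cite[Propositions~2.5 and~9.1]{MII}.

Write a nonconstant real rational function in lowest terms with monic
denominator. Its \emph{coefficient vector} $\boldsymbol\alpha$ lists the
coefficients of the numerator and denominator, except the leading $1$.
We call $\boldsymbol\alpha$ a \emph{Liouville vector} if, for every $N$,
there are infinitely many $q\geq1$ with
$|\boldsymbol\alpha-\mathbf p/q|\leq q^{-N}$ for some integer vector
$\mathbf p$. Rational vectors are included.

\begin{theorem}[Classification]\label{thm:classification}
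Let $f$ be nonconstant and real-analytic on an open interval $I$, and let
$b\geq2$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.7em]
\item $f$ maps every strong Liouville number in $I$ into $\Q\cup\Lio$.
\item $f$ maps every base-$b$ Liouville series in $I$ into $\Q\cup\Lio$.
\item $f(\Lfield\cap I)\subseteq\Q\cup\Lio$.
\item $f$ is rational and its coefficient vector is a Liouville vector.
\end{enumerate}
Moreover, $f(\Lfield\cap I)\subseteq\Lfield$ if and only if $f\in\Lfield(x)$.
\end{theorem}

In particular, the prescribed rate in \cite{MS} cannot be dispensed with.

A nonconstant $\Phi\in\Lfield(x)$ has Maillet's property exactly when its
rational fibers avoid $\Lio$ \cite[Corollary~1.4]{MII}. At the end of
that paper, Marques asks for natural measures on $\Lfield$ under which
this condition can be studied. Our measures make it purely algebraic.

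\begin{corollary}[Rational fibers]\label{cor:fibers}
For almost every random series $\lambda$ with $E_j=j!$, the Liouville
numbers algebraic over $\Q(\lambda)$ are precisely the elements of
$\Q(\lambda)\setminus\Q$. Hence a nonconstant $\Phi\in\Q(\lambda)(x)$ has
Maillet's property if and only if it takes no rational value on
$\Q(\lambda)\setminus\Q$.
\end{corollary}

\subsection{Proof strategy}

To test approximations of a given height, we freeze all the random data
except two integers $a,a'$. The vector $(f_i(\xi))$ is then an analytic
function of $a+a'/M$ for a large integer $M$. We show that the exceptional
pairs $(a,a')$ lie on a curve of very small degree.

The curve comes from simultaneous approximations by integer
\emph{polynomials} in $a$ and $a'$. The box principle supplies many of
them, and the difficulty is to find $n+1$ independent ones. If there were
not enough, one approximation would be much better than Dirichlet's bound.
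The derivation $\partial_a-M\partial_{a'}$ kills the functions being
approximated, so it turns this approximation into a whole subspace of them,
which depends only on $Ma+a'$. Each unit of degree in $Ma+a'$ costs a
factor $M$ in height. The subspace therefore has small degree, and this
contradicts linear independence over $\R(x)$.

Several ingredients have precedents. Boxes of monomials with negligible
boundary are standard in the theory of moving targets \cite{RV} and also
appear in \cite{LH}. Differentiating an auxiliary vector is the idea of
Shidlovskii's lemma \cite{Shidlovskii}. Splitting a variable to create a
derivation recalls a device of Poonen \cite{Poonen} in positive
characteristic. Wronskians were used for Mahler's problem in \cite{MI}.
For rational functions we use the reconstruction lemma of \cite{MII}.

\section{Exceptional approximations on a two-scale grid}

\noindent\textbf{Notation and conventions.}
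For a numerical vector, $|\cdot|$ is the sup norm, and a dot denotes the
standard bilinear product. Vectors with $n+1$ coordinates are indexed by
$0,\dots,n$. The degree of a polynomial vector is the largest degree of
its coordinates.

For $0<\varepsilon\leq1$ and $h>0$, we call $\mathbf y\in\R^{n+1}$
\emph{$(h,\varepsilon)$-exceptional} if some nonzero $\mathbf v\in\Z^{n+1}$
satisfies
\begin{equation}\label{eq:exceptional}
 |\mathbf v|\leq e^h,\qquad |\mathbf v\cdot\mathbf y|\leq e^{-(n+\varepsilon)h}.
\end{equation}

\begin{proposition}[The exceptional curve]\label{prop:grid}
Let $n\geq1$ and $0<\varepsilon\leq1$. There are $c,C>0$, depending only
on $n$ and $\varepsilon$, with the following property. Let $M\geq2$ be an
integer, and let $h,R,B$ satisfy
\begin{equation}\label{eq:parameters}
 B\geq2,\qquad \log B\leq c\log R,\qquad \log R\leq h,\qquad \log M\leq ch.
\end{equation}
Let $g=(1,g_1,\dots,g_n)$ be holomorphic near the disc $|u|\leq R$, real
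for real $u$, and bounded by $e^{ch}$ on that disc. Assume that every
nonzero $P\in\R[u]^{n+1}$ of degree $\Delta\leq2h/\log M$ satisfies
\begin{equation}\label{eq:nondegenerate}
 \max_{|u|\leq1}|P(u)\cdot g(u)|
 \geq e^{-ch}M^{-(n+1)\Delta}\max_{|u|\leq1}|P(u)|.
\end{equation}
Then the pairs $(a,a')\in\Z^2\cap[-B,B]^2$ for which $g(a+a'/M)$ is
$(h,\varepsilon)$-exceptional are all zeros of one nonzero polynomial of
degree at most $Ch/\log R$.
\end{proposition}

\begin{proof}
Put $\kappa=\varepsilon/(n+1)$, fix an integer $K\geq48n(2n+3)/\kappa$,
and set
\[
 t=(1+\kappa)h,\quad \eta=\frac{\kappa h}2,\quad \sigma=\frac\eta{2n},\quad
 A=\left\lceil\frac{10(n+1)h}{\log R}\right\rceil,\quad d=KA.
\]
Note that $t\leq3h/2$. The constant $c$ will be chosen last, sufficiently
small. We write $U\lesssim V$ if $U\leq e^{O(ch)}V$, where the implied
constant depends on $n$ and $\varepsilon$ but not on $c$. By
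\eqref{eq:parameters}, we have $ch\geq\log2$ and $d\log B=O(ch)$.
Thus constants, $M$, and $B^d$ are all $\lesssim1$.

For a polynomial or polynomial vector $F$ in two variables $X,Y$, let
$\norm F$ be the maximum of $|F|$ on the complex polydisc $|X|,|Y|\leq B$.
Every coefficient of $F$ is at most $\norm F$ in modulus. For scalar
polynomials of degree $O(d)$ we also have
\begin{equation}\label{eq:norms}
 \norm{\partial_XF},\ \norm{\partial_YF}\lesssim\norm F,
 \qquad \norm F\,\norm{F'}\lesssim\norm{FF'}.
\end{equation}
The first bounds are Bernstein's inequality. The last follows from the
multiplicativity of the Mahler measure, which for $F(BX,BY)$ lies between
$2^{-\deg_XF-\deg_YF}\norm F$ and $\norm F$.

Let $G$ be the Taylor polynomial of $g$ of degree $A$ at $0$. Since
$2B\leq R^{1/2}$, Cauchy's estimates give
\begin{equation}\label{eq:taylor}
 |g(u)-G(u)|\leq2e^{ch}R^{-A/2}\leq e^{-4(n+1)h}\qquad(|u|\leq2B).
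\end{equation}
We regard $G$ as a polynomial vector in $X,Y$ through $u=X+Y/M$. Then
$G_0=1$ and $\norm G\leq2e^{ch}$. On the real vector space of
$Q\in\R[X,Y]^{n+1}$ with partial degrees less than $d$, define the norm
\[
 \mathcal N(Q):=\max\bigl\{e^{-nt}\norm{Q_0},\ e^t\norm{Q-Q_0G}\bigr\}.
\]
Let $\mathcal Q$ be the set of such $Q$ with integer coefficients and
$\mathcal N(Q)\leq e^\eta$.

\smallskip\noindent\emph{Step 1: reduction to a rank statement.}
Let $(a,a')$ be an exceptional pair, with $\mathbf v$ as in
\eqref{eq:exceptional}, and let $Q\in\mathcal Q$. Writing
$\mathbf v\cdot Q=Q_0(\mathbf v\cdot G)+\mathbf v\cdot(Q-Q_0G)$ and using
\eqref{eq:taylor}, we find
\[
 |\mathbf v\cdot Q(a,a')|
 \lesssim e^\eta\bigl(e^{nt-(n+\varepsilon)h}+e^{h-t}\bigr)=2e^{-\eta}.
\]
For small $c$, this integer is zero. If $\mathcal Q$ contains $n+1$ vectors
independent over $\Q(X,Y)$, their determinant is therefore the required
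polynomial. Suppose from now on that it does not.

\smallskip\noindent\emph{Step 2: an unusually good approximation.}
Put $W=(d+A)^2B^{2(d+A)}\lesssim1$. A polynomial with partial degrees less
than $d+A$ has norm at most $W$ times its largest coefficient.
Consider the $Q_0$ with partial degrees less than $d$ and integer
coefficients in $[0,e^{nt+\eta}/W]$. There are at least
$(e^{nt+\eta}/W)^{d^2}$ of them.

For each such $Q_0$ and each $i\geq1$, choose an integer polynomial $Q_i$
with partial degrees less than $d$ so that the corresponding $d^2$
coefficients of $Q_i-Q_0G_i$ lie in $[0,1)$. There remain at most $3Ad$
other coefficients, each of modulus at most
$\norm{Q_0}\norm G\leq e^{(2n+1)h}$. Divide the range of all these
coefficients into cells of side $\zeta=e^{\eta-t}/W<1$. The number of cells
is at most
\[
 (2/\zeta)^{nd^2}\bigl(3e^{(2n+1)h}/\zeta\bigr)^{3nAd}.
\]
The difference of two vectors $Q$ belonging to the same cell lies in
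$\mathcal Q$. Taking the fullest cell, we obtain
\begin{equation}\label{eq:count}
 \frac{\log\#\mathcal Q}{d^2}
 \geq(n+1)\eta-\frac{3n(2n+3)}K\,h-O(ch)\geq\Bigl(n+\frac34\Bigr)\eta.
\end{equation}

By assumption, the elements of $\mathcal Q$ satisfy a common nontrivial
linear relation over $\Q[X,Y]$. One coordinate is thus determined by the
others, and the real span of $\mathcal Q$ has dimension at most $nd^2$.
If all distances between distinct elements of $\mathcal Q$ exceeded
$e^{-\sigma}$ in the norm $\mathcal N$, a comparison of volumes in this span
would give
\[
 \frac{\log\#\mathcal Q}{d^2}\leq n\log\bigl(3e^{\eta+\sigma}\bigr)
 =\Bigl(n+\frac12\Bigr)\eta+n\log3.
\]
Since $h\geq(\log2)/c$, this contradicts \eqref{eq:count} for small $c$.
Hence there is a nonzero $Q$ with integer coefficients and
$\mathcal N(Q)\leq e^{-\sigma}$.

\smallskip\noindent\emph{Step 3: an invariant subspace.}
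The derivation $\D=\partial_X-M\partial_Y$ kills $u$, and hence $G$.
By \eqref{eq:norms}, we have $\mathcal N(\D^jQ)\lesssim e^{-\sigma}$ for
$0\leq j\leq n$. Let $k\geq1$ be maximal such that
\[
 \Omega:=Q\wedge\D Q\wedge\dots\wedge\D^{k-1}Q\neq0,
\]
and put $m=n+1-k$. Write each factor as $(\D^jQ_0)G$ plus a vector of
norm $\lesssim e^{-t-\sigma}$. Since $G\wedge G=0$, expansion gives
\begin{equation}\label{eq:wedge}
 \norm\Omega\lesssim e^{mt-\sigma},\qquad
 \norm{G\wedge\Omega}\lesssim e^{-kt-\sigma}.
\end{equation}
As $\Omega$ has integer coefficients, $\norm\Omega\geq1$, so $m\geq1$.

By the maximality of $k$, the vector $\D\Omega$ is a
$\Q(X,Y)$-multiple of $\Omega$. Hence $\D$ kills the ratios of the
coordinates of $\Omega$. Put $Z=MX+Y=Mu$. Then $\Z[X,Y]=\Z[X,Z]$, and the
field of constants of $\D$ is $\Q(Z)$. By Gauss's lemma,
\[
 \Omega=F\,\Pi,\qquad F\in\Z[X,Y]\setminus\{0\},
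\]
where the coordinates of $\Pi$ lie in $\Z[Z]$ and have no common factor.
Since $\norm F\geq1$, \eqref{eq:norms} shows that \eqref{eq:wedge} also
holds with $\Pi$ in place of $\Omega$.

Let $\Delta_0=\deg_Z\Pi$; it is at most $kd$. Some coordinate of $\Pi$ has
a nonzero multiple of $M^{\Delta_0}$ as its coefficient of $X^{\Delta_0}$.
Consequently, for small $c$,
\begin{equation}\label{eq:height}
 M^{\Delta_0}\leq\norm\Pi\leq e^{mt}.
\end{equation}

\smallskip\noindent\emph{Step 4: the contradiction.}
The vector $\Pi$ is the Pl\"ucker vector of a $k$-dimensional subspace of
$\Q(Z)^{n+1}$. The orthogonal subspace has dimension $m$ and the same
Pl\"ucker coordinates, up to sign and order. It has a polynomial basis whose
degrees sum to $\Delta_0$ \cite{Forney}. Indeed, among the bases of its
$\Q[Z]$-module of polynomial vectors, take one with least degree sum.
The leading coefficient vectors are then independent, and the exterior
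product is primitive.

Thus the orthogonal subspace contains a nonzero polynomial vector $P$ of
degree $\Delta\leq\Delta_0/m$. By \eqref{eq:height},
\begin{equation}\label{eq:degree}
 M^{m\Delta}\leq\norm\Pi,\qquad M^\Delta\leq e^t.
\end{equation}
View $P$ as a polynomial vector in $u$, scaled so that
$\max_{|u|\leq1}|P(u)|=1$. Then $\norm P\leq(2B)^\Delta\lesssim1$.
Contracting $G\wedge\Pi$ with $P$ gives $(P\cdot G)\Pi$. Hence
\eqref{eq:norms}, \eqref{eq:wedge} for $\Pi$, and \eqref{eq:degree} yield
\[
 \norm{P\cdot G}\lesssim\frac{e^{-kt-\sigma}}{\norm\Pi}
 \leq e^{-\sigma}M^{-(n+1)\Delta}.
\]
The right-hand side exceeds $e^{-4(n+1)h}$. Setting $Y=0$ and using
\eqref{eq:taylor}, we conclude that
\[
 \max_{|u|\leq1}|P(u)\cdot g(u)|\lesssim e^{-\sigma}M^{-(n+1)\Delta}.
\]
Here $\Delta\leq2h/\log M$ by \eqref{eq:degree}, and $\sigma=\kappa h/(4n)$.
For small $c$, this contradicts \eqref{eq:nondegenerate}.
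\end{proof}

\section{Lower bounds on small discs}

In this section and the next, $f=(1,f_1,\dots,f_n)$ is real-analytic on
$I$, with coordinates linearly independent over $\R(x)$. We fix an interval
$J=[x_*-r,x_*+r]\subset I$, with $r\leq1$, such that $f$ extends
holomorphically to a neighborhood of the disc $|x-x_*|\leq5r$. Let $J'$ be
the middle half of $J$. Countably many such intervals $J'$ cover $I$.

For $P\in\R[x]^{n+1}$, put $|P|_J=\max_{|x-x_*|\leq5r}|P(x)|$. Let
$\Lambda(\Delta)\geq1$ be the least number such that
\[
 \max_{|x-x_*|\leq r}|P(x)\cdot f(x)|\geq e^{-\Lambda(\Delta)}|P|_J
 \qquad(\deg P\leq\Delta).
\]
It is finite, by linear independence and compactness.

\begin{lemma}\label{lem:circles}
There is $C_1>0$ such that, for $x_0\in J$, $0<\delta\leq r/2$ and
$\deg P\leq\Delta$,
\[
 \max_{|x-x_0|\leq\delta}|P(x)\cdot f(x)|\geq\delta^{C_1\Lambda(\Delta)}|P|_J.
\]
\end{lemma}
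\begin{proof}
Normalize $|P|_J=1$, and let $L(s)=\log\max_{|x-x_0|\leq s}|P\cdot f|$.
Then $L(2r)\geq-\Lambda(\Delta)$ and $L(4r)\leq O(1)$. Hadamard's
three-circles theorem gives
\[
 L(2r)-L(\delta)\leq\frac{\log(2r/\delta)}{\log2}\bigl(L(4r)-L(2r)\bigr)
 \ll\Lambda(\Delta)\log(1/\delta).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:holonomic}
If $f$ is arithmetic holonomic, then
$\Lambda(\Delta)\ll(\Delta+1)^2\log(\Delta+2)$.
\end{lemma}
\begin{proof}
We may assume $\Delta\geq2$. Let $x_1\in I$ be an algebraic point at which
the Taylor coefficients are algebraic. Shidlovskii's multiplicity estimate
\cite{Shidlovskii,BB} states that, for fixed holonomic germs $f_i$, a nonzero
function $\sum P_if_i$ with $\deg P_i\leq\Delta$ vanishes at $x_1$ to order
$O(\Delta)$. Hence the linear map sending the coefficients of $P$, in powers
of $x-x_1$, to the first $O(\Delta)$ Taylor coefficients of $P\cdot f$ is
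injective.

The Taylor coefficients of the $f_i$ satisfy linear recurrences with
polynomial coefficients over a number field. The entries of the matrix of
this map therefore lie in a fixed number field, and their conjugates and a
common denominator are bounded by $e^{O(\Delta\log\Delta)}$. Taking norms
shows that a nonzero maximal minor has modulus at least
$e^{-O(\Delta^2\log\Delta)}$.

Scale $P$ so that its largest coefficient has modulus $1$. By Cramer's rule
and Cauchy's estimates, the maximum of $|P\cdot f|$ on a fixed small disc
about $x_1$ is at least $e^{-O(\Delta^2\log\Delta)}$. On a fixed complex
neighborhood of the segment from $x_1$ to $x_*$, we have
$|P\cdot f|\leq e^{O(\Delta)}$. The three-circles theorem, applied along a
fixed finite chain of discs, gives a lower bound of the same form on the
disc $|x-x_*|\leq r$. Since $|P|_J\leq e^{O(\Delta)}$, the lemma follows.
\end{proof}

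For continued fractions we need the exact coefficient of $\Delta$ in the
exponent of the radius. This holds away from finitely many points.

\begin{lemma}\label{lem:wronskian}
For each $\Delta\geq0$ there are $K_\Delta\geq1$ and a set
$Z_\Delta\subset J$ with at most $K_\Delta$ elements such that the following
holds. Let $x_0\in J$ be at distance at least $\varrho\in(0,1]$ from
$Z_\Delta$, let $s$ be real with $0<|s|\leq r$, and let $P\in\R[v]^{n+1}$
have degree at most $\Delta$ and largest coefficient of modulus $1$. Then
\[
 \max_{|v|\leq1/2}|P(v)\cdot f(x_0+sv)|
 \geq K_\Delta^{-1}\varrho^{K_\Delta}|s|^{(n+1)(\Delta+1)}.
\]
\end{lemma}
\begin{proof}
Put $N=(n+1)(\Delta+1)$. The Wronskian $W_\Delta$ of the $N$ linearly
independent analytic functions $x^jf_i(x)$, $0\leq j\leq\Delta$, is not
identically zero. Let $Z_\Delta$ be its finite zero set in $J$.

The matrix of the first $N$ Taylor coefficients at $z=0$ of the functions
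$z^jf_i(x_0+z)$ has entries $O_\Delta(1)$, and its determinant is a fixed
nonzero multiple of $W_\Delta(x_0)$. The vector $P(z/s)$ has a coefficient of
modulus at least $1$. By Cramer's rule, $P(z/s)\cdot f(x_0+z)$ has a Taylor
coefficient of order less than $N$ and modulus $\gg_\Delta|W_\Delta(x_0)|$.
Cauchy's estimate on $|z|=|s|/2$ now gives the lower bound
$\gg_\Delta|W_\Delta(x_0)||s|^N$. The zeros of $W_\Delta$ have finite order,
so the lemma follows for $K_\Delta$ large enough.
\end{proof}

\section{Values at random Liouville numbers}\label{sec:random}

We prove Theorems~\ref{thm:factorial} and~\ref{thm:general} together.
For the latter, choose $\rho_j\to\infty$ so slowly that, for each $J$ in
our countable family and all large $j$,
\begin{equation}\label{eq:slow}
 \rho_j^2\leq j,\qquad \Lambda(\Delta)\leq j\ \text{ and }\ K_\Delta\leq j
 \quad\text{whenever }\Delta\leq\rho_j^2.
\end{equation}
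For the former, note that an arithmetic holonomic tuple is determined by
finitely many algebraic data, and that its interval may be taken to have
rational endpoints. There are thus countably many tuples, and it suffices to
treat one.

Fix $J$ and $0<\varepsilon\leq1$, and let $c$ be given by
Proposition~\ref{prop:grid}. Let $\mathcal B(h)$ be the event that
$\xi\in J'$ and $f(\xi)$ is $(h,\varepsilon)$-exceptional. Let $\mathcal H$
be the set of positive integer powers of $(n+2\varepsilon)/(n+\varepsilon)$.
If $\xi\in J'$ and the exponent in \eqref{eq:main} exceeds $n+2\varepsilon$,
then $\mathcal B(h)$ occurs for infinitely many $h\in\mathcal H$: take the
least $h\in\mathcal H$ with $|\mathbf v|\leq e^h$. It is therefore enough to
show that almost surely only finitely many of these events occur.

In each of the two cases below, $T$ is a large constant. To a large
$h\in\mathcal H$ we attach the index $l$ with
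\begin{equation}\label{eq:level}
 TE_l\leq h<TE_{l+1}.
\end{equation}
All estimates are for $l\to\infty$ and are uniform in the random data.

\subsection{Random series}

Take $T=2(\log b)/c$, and let $i$ be the largest index with
$E_i\leq E_l\,l^{-3/2}$. Since $\nu_j\to\infty$ and $\nu_j\leq j+1$,
\begin{equation}\label{eq:i}
 l/2\leq i<l,\qquad E_{l+1}/E_i\ll l^{7/2}.
\end{equation}
Put $F_j=E_j+j^5$, so that $F_j\sim E_j$. Condition on all $k_j$ with
$j\neq i,l$. Then
\[
 \xi=x_0+\delta\Bigl(a+\frac{a'}M\Bigr),\qquad
 \delta=b^{-F_i},\quad M=b^{F_l-F_i},
\]
where $x_0$ is fixed. The integers $a=b^{i^5-k_i}$ and $a'=b^{l^5-k_l}$ are
independent and uniform in sets of sizes $i^5$ and $l^5$. We may assume
$x_0\in J$, since otherwise $\xi\notin J'$.

Set $g(u)=f(x_0+\delta u)$, $R=r/\delta$ and $B=b^{l^5}$. Then $g$ is bounded
on $|u|\leq R$. We have $\log R\asymp E_i$, and $\log M\asymp E_l$ with
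$\log M\leq2E_l\log b\leq ch$. As $E_i$ grows faster than any power of $l$,
\eqref{eq:parameters} holds.

If $\Delta\leq2h/\log M$, then $\Delta+1\ll h/E_l\ll\nu_l$. By
\eqref{eq:slow} in Theorem~\ref{thm:general}, and by
Lemma~\ref{lem:holonomic} in Theorem~\ref{thm:factorial}, we have
$\Lambda(\Delta)\ll(\Delta+1)\,l\log l$. Hence
\[
 \Lambda(\Delta)\log(1/\delta)\ll\frac h{E_l}\,(l\log l)\,E_i=o(h).
\]
Lemma~\ref{lem:circles}, applied to $P((x-x_0)/\delta)$, now gives
\eqref{eq:nondegenerate}.

A nonzero polynomial of degree $D$ vanishes on a proportion at most
$D/N+D/N'$ of a product of sets of sizes $N$ and $N'$.
Proposition~\ref{prop:grid} and \eqref{eq:i} therefore give
\[
 \Prob(\mathcal B(h))\ll\frac h{E_i}\,l^{-5}\ll\frac h{E_{l+1}}\,l^{-3/2}.
\]
The sum over the geometric progression of $h\in\mathcal H$ satisfying
\eqref{eq:level} is $O(l^{-3/2})$. The Borel--Cantelli lemma proves
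Theorem~\ref{thm:factorial} and the series case of Theorem~\ref{thm:general}.

\subsection{Random continued fractions}

We first keep $\xi$ away from the sets of Lemma~\ref{lem:wronskian}. Put
$\varrho_l=\exp(-E_l/l^2)$, and let $\mathcal G_l$ be the event that $\xi$
is at distance at least $2\varrho_l$ from $Z_\Delta$ for all
$\Delta\leq\rho_l^2$.

Let $j=\lfloor l/2\rfloor$. The possible values of $(a_1,\dots,a_j)$
determine intervals with disjoint interiors, each of length at least
$e^{-2E_j}$ and probability at most $2^{-E_j}$. Since $E_j=o(E_l/l^2)$, an
interval of length $4\varrho_l$ meets at most two of them. By
\eqref{eq:slow}, the event $\mathcal G_l$ fails with probability at most
$2l(l+1)2^{-E_j}$. Thus almost surely it holds for all large $l$.

Choose $0<\beta\leq1/2$ and $T\geq1/c$ with $(n+1)(10\beta+2/T)\leq c/2$.
Set
\[
 L=2^{E_l},\qquad M=2^{\lfloor(1-\beta)E_l\rfloor},\qquad
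 R=\frac L{2M},\qquad B=2^l.
\]
Then $\log R\asymp E_l$, and \eqref{eq:parameters} holds. By extracting two
disjoint blocks of $l$ binary digits from $a_l$, write
\[
 a_l=a_*+Ma+a',\qquad 0\leq a,a'<2^l,\quad a_*\geq L.
\]
Condition on $a_*$ and on the other partial quotients. The integers $a,a'$
remain independent and uniform. Let $p'/q'$ and $p/q$ be the last two
convergents preceding $a_l$, and put $y=a_*+[0;a_{l+1},\dots]$. Then
$\xi=\varphi(a+a'/M)$, where
\[
 \varphi(u)=\frac{p(y+Mu)+p'}{q(y+Mu)+q'}=x_0+\frac{su}{1+\gamma u},
 \qquad |s|=\frac M{(qy+q')^2},\quad \gamma=\frac{qM}{qy+q'}.
\]
For $|u|\leq R$, we have $|\gamma u|\leq1/2$ and $|\varphi(u)-x_0|\leq1/L$.
Suppose that $\mathcal B(h)\cap\mathcal G_l$ is possible under the
conditioning. Then $x_0\in J$, and $x_0$ is at distance at least $\varrho_l$
from $Z_\Delta$ for all $\Delta\leq\rho_l^2$. In particular,
$g=f\circ\varphi$ is holomorphic and bounded on $|u|\leq R$.

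To check \eqref{eq:nondegenerate}, let $P$ have degree
$\Delta\leq2h/\log M$. Then $\Delta\ll\nu_l$, so $\Delta\leq\rho_l^2$.
Put $v=u/(1+\gamma u)$ and write $P(u)=(1+\gamma u)^\Delta\widetilde P(v)$,
with $\deg\widetilde P\leq\Delta$. Scale $P$ so that the largest coefficient
of $\widetilde P$ has modulus $1$. Then
$\max_{|u|\leq1}|P|\leq(\Delta+1)2^\Delta$. The disc $|v|\leq1/2$ lies in the
image of $|u|\leq1$, so Lemma~\ref{lem:wronskian} and \eqref{eq:slow} give
\[
 \frac{\max_{|u|\leq1}|P\cdot g|}{\max_{|u|\leq1}|P|}
 \geq\frac{\varrho_l^{\,l}\,|s|^{(n+1)(\Delta+1)}}{(\Delta+1)4^\Delta l}
 =e^{-o(h)}|s|^{(n+1)(\Delta+1)}.
\]
Since $\log q=o(E_l)$, we have $\log(1/|s|)=(1+\beta+o(1))E_l\log2$. This is
at most $(1+5\beta)\log M$, and also at most $2E_l$. Therefore
\[
 (\Delta+1)\log(1/|s|)\leq\Delta\log M+(10\beta+2/T)h,
\]
and \eqref{eq:nondegenerate} follows from the choice of $\beta$ and $T$.

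Proposition~\ref{prop:grid} gives
$\Prob(\mathcal B(h)\cap\mathcal G_l)\ll(h/E_l)2^{-l}$. The sum over
$h\in\mathcal H$ satisfying \eqref{eq:level} is $O(l2^{-l})$, and the
Borel--Cantelli lemma completes the proof of Theorem~\ref{thm:general}.\qed

\section{Classification and consequences}

\subsection{Rational functions}

Let $\Phi\in\R(x)$ be nonconstant of degree $d$, with coefficient vector
$\boldsymbol\alpha\in\R^N$, and let $J$ be a compact interval without poles
of $\Phi$. We use the following part of \cite[Lemma~4.1]{MII}.

\begin{lemma}[Marques]\label{lem:reconstruction}
There are $c_0,C_0>0$, depending only on $\Phi$ and $J$, with the following
property. Let $x_1,\dots,x_N\in J$ be distinct rationals and let
$y_1,\dots,y_N$ be rationals, all with denominators at most $S$. Put
$V=\prod_{i<j}|x_i-x_j|$ and $\delta=\max_i|y_i-\Phi(x_i)|$. If
$\delta\leq c_0V$, there are $\mathbf p\in\Z^N$ and
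$1\leq q\leq C_0S^{N(d+1)}$ with
$|\boldsymbol\alpha-\mathbf p/q|\leq C_0\delta/V$.
\end{lemma}

\begin{proposition}\label{prop:rational}
Suppose that $\boldsymbol\alpha$ is not a Liouville vector. For every random
number $\xi$ of Definition~\ref{def:random}, we have
$\Phi(\xi)\notin\Q\cup\Lio$ almost surely.
\end{proposition}
\begin{proof}
There is $\mu>0$ with $|\boldsymbol\alpha-\mathbf p/q|\geq(2q)^{-\mu}$ for
all $\mathbf p$ and all $q\geq1$. Let $\xi_l$ be the truncation of $\xi$
after its $l$th random term. In both models,
\[
 \log\operatorname{den}(\xi_l)\ll E_l,\qquad |\xi-\xi_l|\leq e^{-E_{l+1}/2}.
\]
Since $\xi$ is almost surely not a pole, we may work in the middle half $J'$
of an interval $J$ as above. Let $K\geq1$ be a large constant. Let
$\mathcal C(h)$ be the event that $\xi\in J'$ and
$|\Phi(\xi)-y|\leq e^{-K^2h}$ for some rational $y$ with denominator at most
$e^h$.

For large $h$, choose $l$ with $E_l\leq h<E_{l+1}$. If $E_{l+1}\geq Kh$, put
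$x=\xi_l$ and $H=h$. Otherwise put $x=\xi_{l+1}$ and $H=Kh$; in this case
$E_{l+2}\geq KH$, because $\nu_{l+1}\to\infty$. In both cases, on the event
$\mathcal C(h)$, the rationals $x\in J$ and $y$ have denominators $e^{O(H)}$
and satisfy $|\Phi(x)-y|\ll e^{-KH/2}$. The implied constants do not depend
on $K$.

Condition on all random terms except the $l$th, and suppose that $N$ values
of that term lead to $\mathcal C(h)$. They give $N$ distinct rationals $x$,
with $V\geq e^{-O(H)}$. For $K$ large enough,
Lemma~\ref{lem:reconstruction} yields $q\leq e^{O(H)}$ with
$|\boldsymbol\alpha-\mathbf p/q|\leq e^{O(H)-KH/2}$, contrary to the choice of
$\mu$. Hence $\Prob(\mathcal C(h))\ll l^{-5}$.

Each $l$ corresponds to $O(\log l)$ powers of two $h$. So almost surely only
finitely many events $\mathcal C(2^m)$ occur. When $\xi\in J'$, this gives
$|\Phi(\xi)-p/q|\geq q^{-2K^2}$ for all integers $p$ and all large $q$,
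which excludes both rational and Liouville values.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Condition (iii) implies (i) and (ii), since both families lie in $\Lfield$.

Assume (i) or (ii). For any scale sequence, we can choose the initial partial
quotients, or the shift $\theta$, so that the corresponding random number lies
in $I$ with positive probability. Theorem~\ref{thm:general} with $n=1$ shows
that $1$ and $f$ are linearly dependent over $\R(x)$. Thus $f$ is rational,
and Proposition~\ref{prop:rational} gives (iv).

Assume (iv), let $d$ be the degree of $f$, and let $\xi\in\Lfield\cap I$.
Given $N$, take $D$ as in \eqref{eq:L}. There are arbitrarily large $q$ with
$|\boldsymbol\alpha-\mathbf p/q|\leq q^{-N(D+1)}$. For each of them, choose
$a/s$ satisfying \eqref{eq:L} with $H=q$. Both errors are at most $(qs)^{-N}$.
Replacing $\boldsymbol\alpha$ by $\mathbf p/q$ and $\xi$ by $a/s$ in $f(\xi)$
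produces a rational number with denominator $O(qs^d)$, at distance
$O((qs)^{-N})$ from $f(\xi)$. Hence $f(\xi)$ is rational or has irrationality
exponent at least $N/d$. As $N$ is arbitrary, (iii) follows.

Finally, if $f(\Lfield\cap I)\subseteq\Lfield$, then (iii) holds and $f$ is
rational. A rational function that maps infinitely many points of a subfield
into that subfield is defined over it, so $f\in\Lfield(x)$. The converse holds
because $\Lfield$ is a field.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fibers}]
The elements of $\Q(\lambda)\setminus\Q$ are Liouville by Maillet's theorem.
Since $\lambda$ is transcendental, every real number algebraic over
$\Q(\lambda)$ is a value $\psi(\lambda)$, where $\psi$ is real-analytic near
$\lambda$ and algebraic over $\Q(x)$. Such a function is arithmetic holonomic.
We discard the null set of Theorem~\ref{thm:factorial}, and also those of
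Proposition~\ref{prop:rational} for the countably many rational functions with
real algebraic coefficients.

If $\psi\notin\R(x)$, then $\psi(\lambda)$ has irrationality exponent $2$.
If $\psi\in\R(x)$, then its coefficients are algebraic, since its values at
rational points are. A constant $\psi$ has an algebraic value. A nonconstant
$\psi\notin\Q(x)$ has an irrational algebraic coefficient, so its coefficient
vector is not Liouville, and $\psi(\lambda)\notin\Lio$. This proves the first
assertion.

For $\Phi\in\Q(\lambda)(x)\subseteq\Lfield(x)$, the points of the rational
fibers are algebraic over $\Q(\lambda)$. The second assertion now follows from
\cite[Corollary~1.4]{MII}.
\end{proof}

\section{Scope of the results}

The exponent $n$ in \eqref{eq:main} is the least possible. The dependence of
$(\rho_j)$ on the functions in Theorem~\ref{thm:general} is also necessary.
Indeed, the outcomes of any one of our random numbers share a common rate of
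approximation, so by \cite{MS} some transcendental entire function maps all of
them into $\Lio$. We have not optimized the displacement $j^5$.

\subsection*{Further questions}
Our results are metric. Proposition~\ref{prop:grid} gives no way to decide
whether a specified pair lies on the exceptional curve. In particular, we do
not determine the irrationality exponent of $e^\ell$ for Liouville's constant
$\ell=\sum_{j\geq1}10^{-j!}$ itself. Theorem~\ref{thm:factorial} suggests that
$w_n(e^\ell)=n$ for every $n$. An intermediate problem is to prove the same
equalities for almost all numbers $\sum_{j\geq1}a_j10^{-j!}$ with
$a_j\in\{1,\dots,9\}$.

\end{document}
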